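\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\eq}{\varepsilon_q}

\title[Optimal complementary McCarthy inequalities]
{Optimal forms of Audenaert's complementary McCarthy trace inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Audenaert's complementary McCarthy inequality bounds \(\Tr(A+B)^q\) linearly in terms of \(\Tr A^q\), \(\Tr B^q\) and \(\Tr(A^{1/2}BA^{1/2})^{q/2}\). By recent work of Li and Zhou and of Zhang, it holds for all real \(q\). We strengthen it in three ways. First, we determine all \(s>0\) for which the mixed term can be replaced by \(\Tr(A^{s/2}B^sA^{s/2})^{q/(2s)}\). For \(q>3\) the exact condition is \(s\le 2-2^{2-q}\), while the known case is \(s=1\). Second, for each such \(s\) we replace the linear bound by the best possible function of the three traces, which turns out to be the envelope found by Ivanisvili and Mooney for commutative \(L^q\) spaces. Third, we prove that \(\Tr[f(A+B)-f(A)-f(B)]\ge\Tr[f(2C)-2f(C)]\), where \(C=(A^{1/2}BA^{1/2})^{1/2}\), for every function \(f\) with convex derivative. This contains Audenaert's inequality for all real exponents at once and gives its equality cases.
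\end{abstract}

\maketitle

\section{Introduction}

For positive semidefinite matrices \(A\) and \(B\), McCarthy \cite{McCarthy} proved that \(\Tr(A+B)^q\) is at least \(\Tr A^q+\Tr B^q\) when \(q\ge1\), and at most this sum when \(0<q\le1\). Audenaert \cite{Aud12} estimated the difference by a mixed term. To treat all cases together, let \(q\ne0,1,2\) be real, let \(s>0\), and put
\[
    \eq=\sgn\bigl(q(q-1)(q-2)\bigr),\qquad
    Z_{q,s}(A,B)=\Tr\bigl(A^{s/2}B^sA^{s/2}\bigr)^{q/(2s)}.
\]
When \(q<0\), the matrices are always assumed to be positive definite. We consider the inequality
\begin{equation}\label{eq:linear}
    \eq\Tr(A+B)^q\ge
    \eq\bigl[\Tr A^q+\Tr B^q+(2^q-2)Z_{q,s}(A,B)\bigr].
\end{equation}
It is a lower bound for \(0<q<1\) and \(q>2\), and an upper bound for \(q<0\) and \(1<q<2\). At the excluded exponents, the case \(s=1\) is an identity.

The complementary McCarthy inequality is the case \(s=1\) of \eqref{eq:linear}. Audenaert \cite[Corollary~3]{Aud12} proved it for \(q\le-2\) and \(0<q\le3\), and conjectured it for the other exponents; see also \cite[Section~3]{AK}. The conjecture was proved by Li and Zhou \cite[Theorem~1.1]{LZ} and by Zhang \cite[Theorem~1.2]{Zhang}.

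Although the constant \(2^q-2\) is sharp, this result leaves room for improvement in two places. The first is the mixed term. The quantity \(Z_{q,s}\) is nondecreasing in \(s\), so for \(q>2\) a larger \(s\) gives a stronger inequality. Audenaert \cite[Corollary~1]{Aud12} obtained \eqref{eq:linear} with \(s=|q|/2\) for \(q\le3\), and observed that \(s=q/2\) fails for \(q>3\). The second is the linear form of the bound. For \(x,y\ge0\) and \(0\le z\le\sqrt{xy}\), put \(w=\min\{x,y,z\}/z\), with \(w=1\) if \(z=0\), and define
\[
    G_q(x,y,z)=
    \begin{cases}
    x+y+\bigl[(w^{1/q}+w^{-1/q})^q-w-w^{-1}\bigr]z,& q>0,\\[1mm]
    (w^{1/q}+w^{-1/q})^q\,z,& q<0.
    \end{cases}
\]
Ivanisvili and Mooney \cite[Theorem~2.5]{IM} showed that \(G_q\) is the optimal bound in the commutative problem, where \(A\) and \(B\) are nonnegative functions.

Our first theorem settles both points. Define
\[
    I_q=
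    \begin{cases}
    (0,\infty),& q<0,\\
    [q/2,\infty),& 0<q<2,\\
    (0,q/2],& 2<q\le3,\\
    (0,\,2-2^{2-q}],& q>3.
    \end{cases}
\]

\begin{theorem}\label{thm:main}
Let \(q\ne0,1,2\) be real and let \(s>0\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(s\in I_q\), then for all \(A,B\ge0\) (\(A,B>0\) if \(q<0\)),
\begin{equation}\label{eq:envelope}
    \eq\Tr(A+B)^q\ge
    \eq\,G_q\bigl(\Tr A^q,\Tr B^q,Z_{q,s}(A,B)\bigr).
\end{equation}
This implies \eqref{eq:linear}.
\item If \(s\notin I_q\), then \eqref{eq:linear} and \eqref{eq:envelope} fail for some \(2\times2\) matrices.
\item If \(s\in I_q\), \(x,y>0\) and \(0<z\le\sqrt{xy}\), then \(\eq G_q(x,y,z)\) is the infimum of \(\eq\Tr(A+B)^q\) over all pairs, of all orders, with \(\Tr A^q=x\), \(\Tr B^q=y\) and \(Z_{q,s}(A,B)=z\).
\end{enumerate}
\end{theorem}

The value \(s=1\) lies in the interior of every \(I_q\). For a fixed \(s\), the bound \eqref{eq:envelope} is strictly better than \eqref{eq:linear} when \(q>0\) and \(z>\min\{x,y\}\), and when \(q<0\) and \(x,y,z\) are not all equal. For \(q\ge4\), the threshold \(2-2^{2-q}\) comes from the further inequality
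\begin{equation}\label{eq:four}
    \Tr(A+B)^q\ge\Tr A^q+\Tr B^q
    +2\Tr(A^{1/2}BA^{1/2})^{q/2}+(2^q-4)\Tr|AB|^{q/2}.
\end{equation}

Our second theorem shows that the case \(s=1\) depends only on the sign of the third derivative of \(x^q\).

\begin{theorem}\label{thm:function}
Let \(f\in C^1(0,\infty)\) have a convex derivative, let \(A,B>0\), and put \(C=(A^{1/2}BA^{1/2})^{1/2}\). Then
\begin{equation}\label{eq:function}
    \Tr\bigl[f(A+B)-f(A)-f(B)\bigr]\ge\Tr\bigl[f(2C)-2f(C)\bigr].
\end{equation}
If \(f\) extends continuously to \(0\), the same holds for \(A,B\ge0\). In both cases, if \(f'\) is strictly convex, equality holds if and only if \(AB=BA\) and \(AB(A-B)=0\).
\end{theorem}

The function \(f(x)=\eq x^q\) has a strictly convex derivative, and for it \eqref{eq:function} is \eqref{eq:linear} with \(s=1\). Thus Theorem \ref{thm:function} contains the inequalities of Li--Zhou and Zhang cited above, and it extends the equality statement of \cite{LZ} from negative exponents to all exponents. For \(f(x)=-e^{-tx}\) with \(t>0\), inequality \eqref{eq:function} can also be obtained from the Golden--Thompson inequality and Audenaert's inequality for geometrically concave functions \cite{Aud13}. Mixtures of these functions and quadratic polynomials do not include \(x^q\) for \(q>3\).

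The inequality in Theorem \ref{thm:function} is proved in Section \ref{sec:function}. We minimize its left side with the spectrum of \(AB\) fixed. This strategy is due to Audenaert \cite{Aud06}, who used it for \(x^q\) with \(1<q<2\) and identified the stationary point by a contraction argument based on operator monotonicity. We identify it by examining the top eigenspaces of \(A\) and \(B\), which requires only scalar convexity. Theorem \ref{thm:main}(i) is proved in Section \ref{sec:negative} for \(q<0\), by optimizing the weighted mean argument of \cite{LZ}, and in Section \ref{sec:positive} for \(q>0\). There we use Hein\"avaara's tracial joint spectral measure \cite{Hei}, which Zhang \cite{Zhang} first applied to this problem. Equality and optimality are treated in Section \ref{sec:sharpness}.

All matrices are complex, and \(\Tr\) is the unnormalized trace. For \(p>0\) we put \(\norm{X}_p=(\Tr|X|^p)^{1/p}\), and \(\norm{X}\) is the operator norm. We write
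\[
    \Delta_f(A,B)=\Tr\bigl[f(A+B)-f(A)-f(B)\bigr],
\]
and we write \(\Delta_q\) for \(\Delta_f\) when \(f(x)=x^q\). When \(q\), \(A\) and \(B\) are fixed, \(Z_s\) stands for \(Z_{q,s}(A,B)\).

\section{Preliminaries}\label{sec:prelim}

Eigenvalues \(\lambda_j\) and singular values \(\sigma_j\) are listed in decreasing order. For positive decreasing vectors, \(a\prec_{\log}b\) means that \(\log a\) is majorized by \(\log b\). It implies \(\sum_j a_j^p\le\sum_j b_j^p\) for every real \(p\). Standard facts on majorization and Schatten norms can be found in \cite{Bhatia}.

\begin{lemma}\label{lem:Z}
Let \(q\ne0\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(Z_{q,s}\) is symmetric in \(A\) and \(B\), and \(Z_{q,s}(rA,B)=r^{q/2}Z_{q,s}(A,B)\) for \(r>0\). Moreover, \(Z_s\le(\Tr A^q\,\Tr B^q)^{1/2}\).
\item \(Z_s\) is nondecreasing in \(s\). If \(A,B>0\), then
\[
    Z_s\ge Z_0:=\Tr\exp\bigl(\tfrac q2(\log A+\log B)\bigr).
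\]
\item If \(q>0\), \(s_0,s_1>0\), \(0\le\nu\le1\) and \(1/s=\nu/s_0+(1-\nu)/s_1\), then
\[
    Z_s\le\nu Z_{s_0}+(1-\nu)Z_{s_1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since \(Z_{q,s}(A,B)=Z_{-q,s}(A^{-1},B^{-1})\), we may assume \(q>0\). Then
\[
    Z_s=\sum_j\sigma_j(A^{s/2}B^{s/2})^{q/s}.
\]
Part (a) follows from this formula and the Schatten--H\"older inequality. By Araki's theorem \cite{Araki}, the eigenvalues of \((A^{s/2}B^sA^{s/2})^{1/s}\) increase with \(s\) in the order \(\prec_{\log}\). By the Lie--Trotter formula, this matrix tends to \(\exp(\log A+\log B)\) as \(s\downarrow0\). This proves (b).

For (c), we may assume \(A,B>0\) by continuity. Put \(\theta=(1-\nu)s/s_1\), so that \(1-\theta=\nu s/s_0\) and \(s=(1-\theta)s_0+\theta s_1\). The entire function \(F(\zeta)=A^{\zeta/2}B^{\zeta/2}\) satisfies \(\norm{F(\zeta)}=\norm{F(\operatorname{Re}\zeta)}\). The three lines theorem therefore gives
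\[
    \norm{F(s)}\le\norm{F(s_0)}^{1-\theta}\norm{F(s_1)}^{\theta}.
\]
Applying this to the antisymmetric tensor powers of \(A\) and \(B\), and comparing determinants, we obtain
\[
    \bigl(\sigma_j(F(s))\bigr)_j\prec_{\log}
    \bigl(\sigma_j(F(s_0))^{1-\theta}\sigma_j(F(s_1))^{\theta}\bigr)_j .
\]
Hence
\[
    Z_s\le\sum_j\bigl(\sigma_j(F(s_0))^{q/s_0}\bigr)^{\nu}
    \bigl(\sigma_j(F(s_1))^{q/s_1}\bigr)^{1-\nu}
    \le\nu Z_{s_0}+(1-\nu)Z_{s_1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:block}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let \(A,B\ge0\) and \(R=A^{1/2}B^{1/2}\). Then
\(\begin{pmatrix}A&R\\R^*&B\end{pmatrix}\)
is positive semidefinite and has the same nonzero eigenvalues as \(A+B\).
\item Let \(M=[M_{ij}]_{i,j=1}^N\ge0\) have square diagonal blocks. There are \(A_i\ge0\) with \(\sum_iA_i=M\) such that \(A_i\) has the same nonzero eigenvalues as \(M_{ii}\), and \(A_i^{1/2}A_jA_i^{1/2}\) has the same nonzero eigenvalues as \(|M_{ij}|^2\).
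\item If \(f\) is continuous and convex on \([0,\infty)\) and \(f(0)=0\), then \(\Delta_f(A,B)\ge0\) for all \(A,B\ge0\).
\end{enumerate}
\end{lemma}

\begin{proof}
The products \(XY\) and \(YX\) have the same nonzero eigenvalues. For (a), apply this to the row \(X=(A^{1/2}\ \ B^{1/2})\) and \(Y=X^*\). For (b), take \(A_i=M^{1/2}E_iM^{1/2}\), where \(E_i\) projects onto the \(i\)th summand. Then \(A_iA_j\) has the same nonzero eigenvalues as \(E_iME_jME_i\). Part (c) is Rotfel'd's inequality \cite{Rot}. It follows from (a), since the eigenvalues of a Hermitian block matrix majorize those of its block diagonal part.
\end{proof}

\begin{lemma}\label{lem:measure}
Let \(X,Y\) be Hermitian and \(q>0\). There is a positive measure \(\mu\) on \(\mathbb R^2\) such that, for all real \(\alpha,\beta\),
\[
    \Tr|\alpha X+\beta Y|^q=\int|\alpha u+\beta v|^q\,d\mu(u,v),
\]
and such that \(\alpha X+\beta Y\ge0\) implies \(\alpha u+\beta v\ge0\) for \(\mu\)-almost every \((u,v)\).
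\end{lemma}

\begin{proof}
Hein\"avaara's theorem \cite{Hei} provides a positive measure \(\mu_{X,Y}\) with
\[
    \Tr\widetilde\varphi(\alpha X+\beta Y)=\int\varphi(\alpha u+\beta v)\,d\mu_{X,Y},
    \qquad
    \widetilde\varphi(x)=\int_0^1\frac{1-t}{t}\varphi(xt)\,dt,
\]
for every measurable \(\varphi\) such that \(\varphi(0)=0\) and \(\varphi(t)/t\) is locally integrable. For \(\varphi(t)=|t|^q\) and for \(\varphi(t)=\max\{-t,0\}^q\) we have \(\widetilde\varphi=\varphi/(q(q+1))\). These two choices give the two assertions for \(\mu=q(q+1)\mu_{X,Y}\). See also \cite[Section~3]{Zhang}.
\end{proof}

\section{A trace inequality for functions with convex derivative}\label{sec:function}

We first compute the derivative of \(\Delta_f\) along curves that preserve the spectrum of \(AB\).

\begin{lemma}\label{lem:stationary}
Let \(f\in C^1(0,\infty)\) and let \(A,B\ge0\) satisfy \(A+B>0\). If \(A\) or \(B\) is singular, assume that \(f\) extends continuously to \(0\). Put \(g=f'\), \(h(x)=xg(x)\) for \(x>0\), and \(h(0)=0\). For a matrix \(K\), let
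\[
    A_t=e^{tK}Ae^{tK^*},\qquad B_t=e^{-tK^*}Be^{-tK}.
\]
Then \(A_tB_t\) is similar to \(AB\). If \(t\mapsto\Delta_f(A_t,B_t)\) has a local minimum at \(0\) for every \(K\), then
\begin{equation}\label{eq:stationary}
    A\,g(A+B)-g(A+B)\,B=h(A)-h(B).
\end{equation}
\end{lemma}

\begin{proof}
We have \(A_tB_t=e^{tK}ABe^{-tK}\). The ranks of \(A_t\) and \(B_t\) are constant, so for small \(t\) the nonzero eigenvalues of \(A_t\), \(B_t\) and \(A_t+B_t\) are bounded below by some \(m>0\). Changing \(f\) on \((0,m/2)\) affects none of the quantities involved, so we may assume that \(f\) is \(C^1\) up to \(0\). The formula \(\frac{d}{dt}\Tr f(X_t)=\Tr f'(X_t)\dot X_t\), with \(\dot A_0=KA+AK^*\) and \(\dot B_0=-K^*B-BK\), now gives
\[
    \frac{d}{dt}\Big|_{t=0}\Delta_f(A_t,B_t)
    =2\operatorname{Re}\Tr K\bigl[A\,g(A+B)-g(A+B)\,B-h(A)+h(B)\bigr].
\]
This vanishes for all \(K\) only if \eqref{eq:stationary} holds.
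\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:rigid}
Let \(g\) be strictly convex on \((0,\infty)\), and let \(h(x)=xg(x)\), \(h(0)=0\). If \(A,B\ge0\), \(A+B>0\) and \eqref{eq:stationary} holds, then \(AB=BA\) and \(AB(A-B)=0\). In particular, \(A=B\) if \(A,B>0\).
\end{lemma}

\begin{proof}
Let \(a=\max\{\norm A,\norm B\}\), and let \(P\) and \(Q\) be the orthogonal projections onto \(\ker(A-aI)\) and \(\ker(B-aI)\). At least one of them is nonzero.

Equation \eqref{eq:stationary} is linear in \(g\). It holds identically for \(g(x)=1\), and also for \(g(x)=x\), because \(A(A+B)-(A+B)B=A^2-B^2\). After subtracting a supporting line at \(a\), we may therefore assume that \(g(a)=0\) and \(g(x)>0\) for \(x\ne a\). Then \(h\ge0\) and \(h(a)=0\). The matrix \(W=g(A+B)\) is positive semidefinite, and \(\ker W=\ker(A+B-aI)\).

Multiply \eqref{eq:stationary} on the right by \(Q\), and multiply its adjoint on the right by \(P\). This gives
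\[
    (aI-A)WQ=-h(A)Q,\qquad (aI-B)WP=-h(B)P.
\]
Define \(k(x)=h(x)/(a-x)\) for \(0\le x<a\), and \(k(a)=0\). Multiplying on the left by the Moore--Penrose inverses of \(aI-A\) and \(aI-B\), respectively, we obtain
\[
    (I-P)WQ=-k(A)Q,\qquad (I-Q)WP=-k(B)P.
\]
Now take traces and add. Since \(k\ge0\),
\[
    \Tr W(P-Q)^2=-\Tr k(A)Q-\Tr k(B)P\le0.
\]
As \(W\ge0\), this forces \(W(P-Q)=0\). Hence \((A+B-aI)(P-Q)=0\), that is,
\begin{equation}\label{eq:BPAQ}
    BP=AQ.
\end{equation}

From \eqref{eq:BPAQ} we get \(PBP=PAQP=aPQP\), so \(P(B-aQ)P=0\). Since \(B-aQ\ge0\), it follows that \(BP=aQP\). In the same way \(AQ=aPQ\). By \eqref{eq:BPAQ}, \(P\) and \(Q\) commute. Thus \(E=P+Q-PQ\) is a nonzero projection, and
\[
    AE=aP,\qquad BE=aQ.
\]
These products are Hermitian, so the range of \(E\) reduces both \(A\) and \(B\). On it, \(A=aP\) and \(B=aQ\) commute and satisfy \(AB(A-B)=0\). The hypotheses of the lemma hold again on the orthogonal complement, and induction on the dimension completes the proof.
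\end{proof}

\begin{theorem}\label{thm:function-ineq}
Inequality \eqref{eq:function} holds under the hypotheses of Theorem \ref{thm:function}.
\end{theorem}

\begin{proof}
By continuity it suffices to treat \(A,B>0\). The claim is \(\Delta_f(A,B)\ge\Delta_f(C,C)\).

Choose a compact interval in \((0,\infty)\) containing the spectra of \(A\), \(B\), \(A+B\), \(C\) and \(2C\). Outside this interval, replace \(f'\) by its supporting lines at the endpoints. Then \(f'\) is convex and Lipschitz on \([0,\infty)\). Since \(\Tr AB=\Tr C^2\), inequality \eqref{eq:function} is an identity for polynomials of degree at most two. After adding such a polynomial, we may assume that \(f\) is convex and \(f(0)=0\).

For \(\eta>0\), put \(f_\eta(x)=f(x)+\eta x^3\). Its derivative is strictly convex. Let \(\mathcal O\) be the set of pairs \(X,Y>0\) such that \(XY\) has the same eigenvalues as \(AB\), and let \(m>0\) be the least of these eigenvalues. On \(\mathcal O\) we have \(X^{1/2}YX^{1/2}\ge mI\) and \(Y^{1/2}XY^{1/2}\ge mI\). By Lemma \ref{lem:block}(c),
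\[
    \Delta_{f_\eta}(X,Y)\ge3\eta\Tr(X^2Y+XY^2)\ge3\eta m\Tr(X+Y).
\]
Thus the sublevel sets of \(\Delta_{f_\eta}\) in \(\mathcal O\) are bounded. The set \(\mathcal O\) is closed, because \(\det X\det Y\) is a positive constant on it. Hence \(\Delta_{f_\eta}\) attains its minimum over \(\mathcal O\) at some pair \((X,Y)\).

By Lemmas \ref{lem:stationary} and \ref{lem:rigid}, \(X=Y\). Then \(X^2\) has the eigenvalues of \(AB\), so \(X\) has the eigenvalues of \(C\). Consequently,
\[
    \Delta_{f_\eta}(A,B)\ge\Delta_{f_\eta}(X,X)=\Delta_{f_\eta}(C,C).
\]
Let \(\eta\downarrow0\).
\end{proof}

\begin{corollary}\label{cor:block}
Let \(f\) be continuous on \([0,\infty)\), with \(f(0)=0\) and with a convex derivative on \((0,\infty)\). If \(M=[M_{ij}]_{i,j=1}^N\ge0\) has square diagonal blocks, then
\[
    \Tr f(M)\ge\sum_i\Tr f(M_{ii})
    +\sum_{i<j}\Tr\bigl[f(2|M_{ij}|)-2f(|M_{ij}|)\bigr].
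\]
\end{corollary}

\begin{proof}
Put \(\psi(u)=f(2\sqrt u)-2f(\sqrt u)\). Then \(\psi(0)=0\), and \(\psi'(c^2)=(f'(2c)-f'(c))/c\) is nondecreasing in \(c\). So \(\psi\) is convex. Take \(A_i\) as in Lemma \ref{lem:block}(b). By Theorem \ref{thm:function-ineq} and Lemma \ref{lem:block}(c),
\[
    \Delta_f\Bigl(A_i,\sum_{j>i}A_j\Bigr)
    \ge\Tr\psi\Bigl(\sum_{j>i}A_i^{1/2}A_jA_i^{1/2}\Bigr)
    \ge\sum_{j>i}\Tr\psi(|M_{ij}|^2).
\]
Summed over \(i<N\), the left side telescopes to \(\Tr f(M)-\sum_i\Tr f(M_{ii})\).
\end{proof}

\section{The negative exponent range}\label{sec:negative}

For \(A,B>0\) and \(0<\tau<1\), let \(A\#_\tau B=A^{1/2}(A^{-1/2}BA^{-1/2})^\tau A^{1/2}\). We use the mean inequality \(A\#_\tau B\le(1-\tau)A+\tau B\) from \cite{KA}, and the log-majorization of Ando and Hiai \cite{AH},
\begin{equation}\label{eq:AH}
    \lambda(A\#_\tau B)\prec_{\log}
    \lambda\bigl(\exp((1-\tau)\log A+\tau\log B)\bigr).
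\end{equation}

\begin{theorem}\label{thm:negative}
If \(q<0\), then \eqref{eq:envelope} and \eqref{eq:linear} hold for every \(s>0\).
\end{theorem}

\begin{proof}
Put \(x=\Tr A^q\), \(y=\Tr B^q\) and \(z=Z_s\). By symmetry, assume \(y\le x\). Let \(w=\min\{y,z\}/z\), and set
\[
    u=w^{1/q}\ge1,\qquad \theta=\frac{u^2-1}{u^2+1},\qquad \tau=\frac{1+\theta}{2}.
\]
The mean inequality, applied to \(A/(1-\tau)\) and \(B/\tau\), gives
\[
    A+B\ge c\,(A\#_\tau B),\qquad
    c=(1-\tau)^{-(1-\tau)}\tau^{-\tau}=(u+u^{-1})u^{-\theta}.
\]
Put \(L=\frac12(\log A+\log B)\), so that \((1-\tau)\log A+\tau\log B=(1-\theta)L+\theta\log B\). We use, in this order, Weyl's monotonicity principle, \eqref{eq:AH}, the convexity of \(X\mapsto\log\Tr e^X\), and Lemma \ref{lem:Z}(b):
\begin{align*}
    \Tr(A+B)^q&\le c^q\Tr(A\#_\tau B)^q
    \le c^q\Tr\exp\bigl((1-\theta)qL+\theta q\log B\bigr)\\
    &\le c^qZ_0^{1-\theta}y^\theta
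    \le (u+u^{-1})^q\,w^{-\theta}z^{1-\theta}y^\theta .
\end{align*}
Either \(w=1\) and \(\theta=0\), or \(y=wz\). In both cases the last expression equals \((u+u^{-1})^qz=G_q(x,y,z)\). This proves \eqref{eq:envelope}. Finally, \(2z\le x+y\) by Lemma \ref{lem:Z}(a), so
\[
    G_q(x,y,z)\le2^qz\le x+y+(2^q-2)z,
\]
and \eqref{eq:linear} follows.
\end{proof}

\section{The positive exponent range}\label{sec:positive}

We first prove the linear inequality \eqref{eq:linear} for \(s\in I_q\), and then show that it improves itself to \eqref{eq:envelope}. Throughout this section,
\[
    R=A^{1/2}B^{1/2},\qquad
    D=\begin{pmatrix}A&0\\0&B\end{pmatrix},\qquad
    H=\begin{pmatrix}0&R\\R^*&0\end{pmatrix}.
\]
The matrices \(D\pm H\) are unitarily similar. By Lemma \ref{lem:block}(a), they are positive semidefinite and \(\Tr(D\pm H)^q=\Tr(A+B)^q\). We also put
\begin{equation}\label{eq:phi}
    \phi(c)=(1+c)^q+(1-c)^q-2,\qquad 0\le c\le1.
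\end{equation}

For \(q\ge4\) we square the block matrix and thereby halve the exponent. A doubling argument was used for bounds in the opposite direction in \cite{CFIL}.

\begin{proposition}\label{prop:four}
If \(q\ge4\), then \(\Delta_q(A,B)\ge2Z_1+(2^q-4)Z_2\). Equivalently, \eqref{eq:four} holds.
\end{proposition}

\begin{proof}
Put \(p=q/2\ge2\). Corollary \ref{cor:block}, applied to \(f(x)=x^p\) and
\[
    (D+H)^2=\begin{pmatrix}A^2+RR^*&AR+RB\\(AR+RB)^*&B^2+R^*R\end{pmatrix},
\]
gives
\[
    \Tr(A+B)^q\ge\Tr(A^2+RR^*)^p+\Tr(B^2+R^*R)^p+(2^p-2)\norm{AR+RB}_p^p .
\]
Since \(\Tr(RR^*)^p=\Tr(R^*R)^p=Z_1\), Theorem \ref{thm:function-ineq} for the same \(f\) gives
\begin{align*}
    \Tr(A^2+RR^*)^p&\ge\Tr A^q+Z_1+(2^p-2)\norm{AR}_p^p,\\
    \Tr(B^2+R^*R)^p&\ge\Tr B^q+Z_1+(2^p-2)\norm{RB}_p^p.
\end{align*}
The arithmetic--geometric mean inequality \(\norm{AX+XB}_p\ge2\norm{A^{1/2}XB^{1/2}}_p\) \cite[Section~IX.4]{Bhatia}, with \(X=R\), yields
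\[
    \norm{AR+RB}_p^p\ge2^p\norm{AB}_p^p=2^pZ_2 .
\]
By convexity of \(\norm{\cdot}_p^p\), we also have
\[
    \norm{AR}_p^p+\norm{RB}_p^p\ge2^{1-p}\norm{AR+RB}_p^p\ge2Z_2.
\]
Adding these estimates gives \(\Delta_q(A,B)\ge2Z_1+(2^p-2)(2^p+2)Z_2\), as required.
\end{proof}

\begin{proposition}\label{prop:three}
Let \(3\le q\le4\), and define \(\alpha,\beta\) by
\begin{equation}\label{eq:alphabeta}
    \alpha+\beta=2^q-2,\qquad q\alpha+2\beta=q\,2^{q-1}.
\end{equation}
Then \(\alpha,\beta\ge0\) and \(\Delta_q(A,B)\ge\alpha Z_1+\beta Z_{q/2}\).
\end{proposition}

\begin{proof}
We have \(\phi(c)=2\sum_{k\ge1}\binom q{2k}c^{2k}\), and all the coefficients are nonnegative for \(3\le q\le4\). In the variable \(t=c^{q-2}\), the quotient \(\phi(c)/c^2\) is therefore a nonnegative combination of the powers \(t^{(2k-2)/(q-2)}\). Each exponent is either \(0\) or at least \(1\). So the quotient is convex and nondecreasing in \(t\), and it lies above its tangent at \(t=1\). Since \(\phi(1)=2^q-2\) and \(\phi'(1)=q2^{q-1}\), this tangent is \(\alpha t+\beta\). Hence \(\alpha\ge0\) and
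\begin{equation}\label{eq:phi-lower}
    \phi(c)\ge\alpha c^q+\beta c^2,\qquad 0\le c\le1.
\end{equation}
Also \(\beta=q(2^{q-1}-2)/(q-2)>0\).

By continuity, assume \(A,B>0\). Let \(\mu\) be the measure of Lemma \ref{lem:measure} for \((D,H)\). Then \(|v|\le u\) almost everywhere, and \(\int|v|^q\,d\mu=\Tr|H|^q=2Z_1\). By \eqref{eq:phi-lower},
\begin{equation}\label{eq:three}
    2\Delta_q(A,B)=\int\bigl[(u+v)^q+(u-v)^q-2u^q\bigr]\,d\mu
    \ge2\alpha Z_1+\beta\int u^{q-2}v^2\,d\mu .
\end{equation}

To estimate the last integral, differentiate \(\int(u+tv)^q\,d\mu=\Tr(D+tH)^q\) twice at \(t=0\). Differentiation under the integral is allowed because \(|v|\le u\) and \(u^q\) is integrable. In an eigenbasis of \(D\), with eigenvalues \(d_j\), the divided difference formula for the Hessian of a trace function gives
\[
    \int u^{q-2}v^2\,d\mu
    =\sum_{j,k}|H_{jk}|^2\int_0^1\bigl(\tau d_j+(1-\tau)d_k\bigr)^{q-2}\,d\tau .
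\]
As \(x^{q-2}\) is convex, the inner integral is at least \(((d_j+d_k)/2)^{q-2}\ge(d_jd_k)^{q/2-1}\). Therefore
\[
    \int u^{q-2}v^2\,d\mu\ge\Tr\bigl(D^{q/2-1}HD^{q/2-1}H\bigr)
    =2\Tr A^{q/2}B^{q/2}=2Z_{q/2}.
\]
Substitute this in \eqref{eq:three}.
\end{proof}

\begin{theorem}\label{thm:linear}
If \(q>0\), \(q\ne1,2\) and \(s\in I_q\), then \eqref{eq:linear} holds.
\end{theorem}

\begin{proof}
The coefficient \(\eq(2^q-2)\) is negative for \(0<q<2\) and positive for \(q>2\). By Lemma \ref{lem:Z}(b), it suffices to treat \(s=q/2\) when \(q\le3\), and \(s=2-2^{2-q}\) when \(q>3\). Since \(Z_{q/2}=\Tr A^{q/2}B^{q/2}\), the first case is Audenaert's inequality \cite[Corollary~1]{Aud12}.

For \(q>3\), Propositions \ref{prop:four} and \ref{prop:three} give
\[
    \Delta_q(A,B)\ge\alpha Z_1+\beta Z_{s_1},
\]
where \((\alpha,\beta,s_1)=(2,\,2^q-4,\,2)\) if \(q\ge4\), while \(s_1=q/2\) and \(\alpha,\beta\) are given by \eqref{eq:alphabeta} if \(q<4\). In both cases \(\alpha,\beta\ge0\) and
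\[
    \alpha+\beta=2^q-2,\qquad
    \alpha+\frac{\beta}{s_1}=2^{q-1}=\frac{2^q-2}{2-2^{2-q}} .
\]
Lemma \ref{lem:Z}(c), with \(s_0=1\) and \(\nu=\alpha/(2^q-2)\), now gives \(\Delta_q(A,B)\ge(2^q-2)Z_s\) for \(s=2-2^{2-q}\).
\end{proof}

To pass to the nonlinear bound, we compare the pair \((A,B)\) with the rescaled pair \((rA,B)\). For \(a,b\ge0\), write
\[
    \delta(a,b)=(a+b)^q-a^q-b^q.
\]

\begin{lemma}\label{lem:scalar}
Let \(q>0\), \(q\ne1,2\), and \(0<r<1\). There is \(\omega>0\) such that, for all \(a,b\ge0\),
\begin{equation}\label{eq:scalar}
    \eq\bigl[\delta(a,b)-\delta(1/r,1)\,b^q\bigr]
    \ge\omega\,\eq\bigl[\delta(ra,b)-(2^q-2)b^q\bigr].
\end{equation}
\end{lemma}

\begin{proof}
For \(a>0\), put \(k(a)=(a+1)^{q-1}-a^{q-1}\). This function has the sign of \(q-1\). With \(u=a/(a+1)\), direct differentiation gives
\[
    \frac{ak'(a)}{k(a)}=q-1-\frac1{m(u)},\qquad
    m(u)=\frac{1-u^{q-1}}{(q-1)(1-u)}=\int_0^1\bigl(\tau+(1-\tau)u\bigr)^{q-2}\,d\tau .
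\]
The positive function \(m\) is increasing for \(q>2\) and decreasing for \(q<2\). The same is then true of \(ak'(a)/k(a)\). Taking the logarithmic derivative and using \(r<1\), we see that it is also true of the positive ratio \(k(a)/k(ra)\).

Let \(\omega=k(1/r)/(rk(1))>0\) and \(F(a)=\delta(a,1)-\omega\delta(ra,1)\). Then
\[
    F'(a)=q\,k(ra)\left[\frac{k(a)}{k(ra)}-\frac{k(1/r)}{k(1)}\right],
\]
which has the sign of \((q-1)(q-2)(a-1/r)\). Hence \(\eq F(a)\ge\eq F(1/r)\) for all \(a\ge0\). This is \eqref{eq:scalar} for \(b=1\). The case \(b>0\) follows by homogeneity, and both sides vanish when \(b=0\).
\end{proof}

\begin{theorem}\label{thm:positive}
If \(q>0\), \(q\ne1,2\) and \(s\in I_q\), then \eqref{eq:envelope} holds, and it implies \eqref{eq:linear}.
\end{theorem}

\begin{proof}
Put \(x=\Tr A^q\), \(y=\Tr B^q\) and \(z=Z_s\), and note that
\[
    G_q(x,y,z)=x+y+\delta(w^{-1/q},w^{1/q})\,z .
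\]
If \(w=1\), then \eqref{eq:envelope} is Theorem \ref{thm:linear}. Otherwise we may assume by symmetry that \(w=y/z<1\). Here \(y>0\) by Lemma \ref{lem:Z}(a). Put \(r=w^{2/q}\), so that \(Z_{q,s}(rA,B)=wz=y\).

The measure of Lemma \ref{lem:measure} for \((A,B)\) is concentrated on \([0,\infty)^2\). Integrating \eqref{eq:scalar} against it gives
\[
    \eq\bigl[\Delta_q(A,B)-\delta(1/r,1)\,y\bigr]
    \ge\omega\,\eq\bigl[\Delta_q(rA,B)-(2^q-2)y\bigr].
\]
The right side is nonnegative by Theorem \ref{thm:linear}, applied to \((rA,B)\). By homogeneity,
\[
    \delta(1/r,1)\,y=\delta(w^{-2/q},1)\,wz=\delta(w^{-1/q},w^{1/q})\,z,
\]
and \eqref{eq:envelope} follows.

Finally, the scalar case of Theorem \ref{thm:function-ineq} gives \(\eq\delta(1/t,t)\ge\eq(2^q-2)\) for \(t>0\). Thus \eqref{eq:envelope} implies \eqref{eq:linear} for every \(s\).
\end{proof}

Theorems \ref{thm:negative} and \ref{thm:positive} prove Theorem \ref{thm:main}(i).

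\section{Equality and sharpness}\label{sec:sharpness}

The following proposition completes the proof of Theorem \ref{thm:function}.

\begin{proposition}\label{prop:equality}
If \(f'\) is strictly convex, then equality holds in \eqref{eq:function} if and only if \(AB=BA\) and \(AB(A-B)=0\). For \(A,B>0\), this means \(A=B\).
\end{proposition}

\begin{proof}
If the two conditions hold, then \(A\) and \(B\) can be diagonalized simultaneously, and each pair \((a,b)\) of corresponding eigenvalues satisfies \(a=b\) or \(ab=0\). Each such pair gives equality in the scalar inequality.

Conversely, suppose that equality holds. Each dimension of \(\ker(A+B)\) contributes \(-f(0)\) to both sides, so we may assume \(A+B>0\). Along the curves of Lemma \ref{lem:stationary}, the right side of \eqref{eq:function} is constant. By Theorem \ref{thm:function-ineq}, the left side has a minimum at \(t=0\). Hence \eqref{eq:stationary} holds, and Lemma \ref{lem:rigid} applies.
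\end{proof}

In particular, \(\eq\delta(1/t,t)>\eq(2^q-2)\) for \(t\ne1\). So for \(q>0\) the bound \eqref{eq:envelope} is strictly better than \eqref{eq:linear} whenever \(w<1\).

Next we show that the functions with convex derivative form the largest class in \(C^1(0,\infty)\) that satisfies \eqref{eq:function} and is invariant under the translations \(f\mapsto f(t+\cdot)\), \(t>0\).

\begin{proposition}\label{prop:converse}
Let \(f\in C^1(0,\infty)\). If \(f(t+\cdot)\) satisfies \eqref{eq:function} for all positive scalars \(A,B\) and all \(t>0\), then \(f'\) is convex.
\end{proposition}

\begin{proof}
Suppose first that \(f\) is smooth. Taking \(A=4\eta\) and \(B=\eta\), we get
\[
    0\le f(t+5\eta)-2f(t+4\eta)+2f(t+2\eta)-f(t+\eta)=2f'''(t)\eta^3+O(\eta^4),
\]
so \(f'''\ge0\). In general, average the translates of \(f\) against nonnegative mollifiers supported in \((0,\infty)\). The resulting smooth functions satisfy the hypothesis, and their derivatives converge to \(f'\). Hence \(f'\) is convex.
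\end{proof}

We turn to parts (ii) and (iii) of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:range}
If \(s\notin I_q\), then \eqref{eq:linear} and \eqref{eq:envelope} fail for a pair of rank one projections on \(\mathbb C^2\).
\end{proposition}

\begin{proof}
Here \(q>0\), and it suffices to consider \eqref{eq:linear}. Let \(A\) and \(B\) project onto unit vectors with inner product \(c\in[0,1]\). The eigenvalues of \(A+B\) are \(1\pm c\). With \(\phi\) as in \eqref{eq:phi},
\[
    \Delta_q(A,B)=\phi(c),\qquad Z_s=c^{q/s}.
\]
Thus \eqref{eq:linear} says that \(\phi(c)/(2^q-2)\le c^{q/s}\) if \(q<2\), and that \(\phi(c)/(2^q-2)\ge c^{q/s}\) if \(q>2\). Suppose that this holds for all \(c\). As \(c\downarrow0\),
\[
    \frac{\phi(c)}{2^q-2}\sim\frac{q(q-1)}{2^q-2}\,c^2,
\]
and the coefficient is positive. This forces \(s\ge q/2\) if \(q<2\), and \(s\le q/2\) if \(q>2\). At \(c=1\) equality holds. For \(q>2\), comparing derivatives there gives \(q2^{q-1}\le(2^q-2)q/s\), that is, \(s\le2-2^{2-q}\). Hence \(s\in I_q\).
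\end{proof}

The extremal pairs in the next proof are diagonal versions of those in \cite{IM}.

\begin{proposition}\label{prop:optimal}
Theorem \ref{thm:main}\textup{(iii)} holds. For \(q>0\), the infimum is attained by diagonal \(3\times3\) matrices.
\end{proposition}

\begin{proof}
By part (i), we need only produce examples. Assume \(y\le x\), and put
\[
    X=\diag(z/w,\;x-z/w,\;0),\qquad Y=\diag(zw,\;0,\;y-zw).
\]
All entries are nonnegative. This is clear if \(w=1\), and it follows from \(z^2\le xy\) if \(w=y/z\). For \(q>0\), the matrices \(A=X^{1/q}\) and \(B=Y^{1/q}\) have the prescribed values \(x,y,z\) for every \(s\), and \(\Tr(A+B)^q=G_q(x,y,z)\).

Let \(q<0\). If \(z=\sqrt{xy}\), the scalars \(A=x^{1/q}\) and \(B=y^{1/q}\) give equality. On the open convex set \(\Omega=\{x,y>0,\ 0<z<\sqrt{xy}\}\), let \(S(x,y,z)\) be the supremum of \(\Tr(A+B)^q\) over diagonal pairs with the prescribed values. Such pairs exist: take \(A^q=x\diag(\tau,1-\tau)\) and \(B^q=y\diag(1-\tau,\tau)\) with a suitable \(\tau\). All four traces are additive under direct sums, and they are multiplied by \(\nu\) when \(A\) and \(B\) are multiplied by \(\nu^{1/q}\). Hence \(S\) is concave. Since \(0<S\le G_q\), it is continuous on \(\Omega\).

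Now take \(A=(X+\eta I)^{1/q}\) and \(B=(Y+\eta I)^{1/q}\). As \(\eta\downarrow0\), the three prescribed traces tend to \((x,y,z)\), and the first diagonal entry of \((A+B)^q\) tends to \(G_q(x,y,z)\). By continuity, \(S(x,y,z)\ge G_q(x,y,z)\).
\end{proof}

For \(s=1\) and \(q>0\), we obtain the optimal form of Audenaert's norm compression inequality \cite{Aud06}. The equality examples in that paper have an off-diagonal block whose norm does not exceed that of either diagonal block. The next corollary covers all admissible norms.

\begin{corollary}\label{cor:compression}
Let \(q>0\), \(q\ne1,2\), and let \(\alpha,\beta,\gamma>0\) satisfy \(\gamma^2\le\alpha\beta\). Put \(m=\begin{pmatrix}\alpha&\gamma\\\gamma&\beta\end{pmatrix}\). Let \(M=[M_{ij}]_{i,j=1}^2\) range over the positive semidefinite block matrices with
\[
    \norm{M_{11}}_q=\alpha,\qquad\norm{M_{22}}_q=\beta,\qquad\norm{M_{12}}_q=\gamma.
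\]
Then the values of \(\Tr M^q\) form exactly the closed interval with endpoints \(G_q(\alpha^q,\beta^q,\gamma^q)\) and \(\Tr m^q\).
\end{corollary}

\begin{proof}
Lemma \ref{lem:block}(b) and Theorem \ref{thm:main}(i), with \(s=1\), give \(\eq\Tr M^q\ge\eq G_q(\alpha^q,\beta^q,\gamma^q)\). The opposite bound \(\eq\Tr M^q\le\eq\Tr m^q\) is due to King \cite{King} for \(q>1\), and to Zhang \cite[Theorem~1.6]{Zhang} for \(0<q<1\). The first endpoint is attained by some \(M_0\), by Proposition \ref{prop:optimal} and Lemma \ref{lem:block}(a). The second is attained by \(m\) itself. The blockwise direct sums of \(\nu^{1/q}M_0\) and \((1-\nu)^{1/q}m\), for \(0\le\nu\le1\), give all intermediate values.
\end{proof}

\section{Conclusion}

Theorem \ref{thm:main} determines, for every real \(q\ne0,1,2\), which mixed terms \(Z_{q,s}\) are admissible in the complementary McCarthy inequality, and it gives the best bound that each of them can yield. For \(q>3\) the admissible range ends at \(s=2-2^{2-q}\). Throughout the admissible range, the optimal bound is the same as for commuting matrices. Theorem \ref{thm:function} extends the case \(s=1\) to all functions with convex derivative and identifies the equality cases.

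We have not determined the best constant that should replace \(2^q-2\) in \eqref{eq:linear} when \(s\notin I_q\). Nor have we characterized the functions satisfying \eqref{eq:function} without the translation invariance assumed in Proposition \ref{prop:converse}.

\end{document}
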